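# Planar Graph Factors Without a Complexity Dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of partitioning a planar graph into copies of a fixed connected graph $H$. On general graphs this problem is NP-complete whenever $H$ has at least three vertices. On planar graphs, Berman, Johnson, Leighton, Shor, and Snyder found infinite families of both tractable and NP-complete cases, and the classification has remained open.

We show that, under standard assumptions, no classification into these two cases exists. Every NP search problem with at most one witness per input is polynomial-time equivalent to the planar problem for a single connected graph $H$. In particular, one choice of $H$ gives a problem equivalent to integer factorization, and there are infinitely many intermediate complexities unless P = UP. Moreover, unless P = NP, it is undecidable whether a given $H$ yields a tractable problem.

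## 1 Introduction

Many districting and load-balancing tasks ask for a partition of a graph into small groups of a prescribed shape. In the basic version, a connected *pattern* $H$ is fixed, and the vertices of the input graph have to be covered by disjoint copies of $H$. Kirkpatrick and Hell [9] proved that this is NP-complete if $H$ has at least three vertices. For smaller patterns it is polynomial-time solvable.

Graphs that come from maps are planar, so it is natural to ask which dichotomies of this kind survive planarity. Van Bevern et al. [3] raise this question for vertex dissolution. Their planar dichotomy for divisible district sizes rests on the planar version of the problem above, PERFECT PLANAR $H$-MATCHING, with $H$ a star. We answer the question for PERFECT PLANAR $H$-MATCHING with arbitrary connected patterns.

### 1.1 Related work

The closest work is that of Berman et al. [2]. They showed that PERFECT PLANAR $H$-MATCHING is NP-complete for every connected outerplanar $H$ with at least three vertices, and linear-time solvable for every triangulation $H$ with at least four vertices. We know of no later classification of the remaining patterns.

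For neighboring problems, planarity creates new tractable cases but preserves a dichotomy. Examples are Boolean constraint satisfaction [7, 8], symmetric Boolean Holant problems [4], and counting homomorphisms with nonnegative weights [11]. Some algorithms of Cai et al. [4] use Euler's formula to find a place where the instance can be simplified, and ours does too. Cai, Maran, and Young [5] proved that the existence of certain planar gadgets for counting homomorphisms is undecidable. Our undecidability result concerns the complexity of the problem itself.

We borrow four ideas:

- Triangulated pieces can be peeled off a planar graph efficiently [2].
- One tile can imitate many tiles through its rotations, as in the geometric construction of Demaine et al. [6].
- Wang tiles can simulate Turing machines (see [12]).
- Delayed diagonalization produces intermediate problems [10].

### 1.2 Contributions and organization of this paper

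Our main result, Theorem 3, turns every polynomial-time verifier into a connected planar pattern. The resulting matching problem is always at least as hard as the verifier's language. If witnesses are unique, then it is polynomial-time equivalent to finding the witness. The difficult direction is the upper bound, which must hold for all planar input graphs.

Section 2 fixes the terminology. Section 3 shows that a single pattern can simulate a whole library of gates. Section 4 designs a library whose planar networks contain an intact verification tableau as long as they are not reducible to 2-SAT by our simplification rules. Section 5 combines the two constructions and derives the results on factorization, intermediate complexity, and undecidability.

## 2 Formal setting

### 2.1 Graphs

A *copy* of $H$ in $G$ is a subgraph isomorphic to $H$, not necessarily induced. An *$H$-factor* is a partition of $V(G)$ into vertex sets of copies of $H$. For vertex-colored graphs, copies have to preserve colors.

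> PERFECT PLANAR $H$-MATCHING
> *Input:* A planar graph $G$.
> *Question:* Does $G$ have an $H$-factor?

We use Whitney's theorem that a 3-connected planar graph has a unique embedding in the sphere, up to reflection.

### 2.2 Verifiers

A *verifier* $V$ is a deterministic Turing machine with explicit polynomial bounds on its running time and on the length of witnesses. A *witness* for $x$ is a string $y$ within the length bound such that $V$ accepts $(x,y)$. The *language* of $V$ consists of the inputs that have a witness. The problem SEARCH$(V)$ asks, given $x$, for a witness or for the answer that there is none.

A verifier is *unambiguous* if no input has two witnesses. The languages of unambiguous verifiers form the class UP [13].

### 2.3 Networks

**Definition 1 (Library).** A *library* consists of an integer $q$, finitely many *types*, and a *fit* relation. Each type is black or white and has cyclically ordered *ports* and at least two *states*. A state assigns a value in $\{1,\dots,q\}$ to each port, and all states of one type have the same sum of values. The fit relation says which ports of black types fit which ports of white types.

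**Definition 2 (Network).** A *network* is a plane multigraph whose vertices, called *gates*, have types, subject to the following conditions.

a) Every edge joins a port of a black gate to a fitting port of a white gate, and no port is used twice.

b) The used ports of a gate appear clockwise in the order given by its type.

c) Every gate has a *list* of allowed states, and these states agree on each unused port.

A *solution* picks a state from each list so that the two ends of every edge get the same value. A network is *complete* if all ports are used and all lists contain all states.

## 3 Relation between networks and graph factors

In this section, we compress a library into one uncolored graph.

**Theorem 1.** *From a library one can compute a connected planar graph $H$ with the following properties.*

a) *Given a complete network, one can construct in polynomial time a planar graph whose $H$-factors correspond bijectively to the solutions. A solution can be read off its factor in polynomial time.*

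b) *Given a planar graph $G$, one can in polynomial time either conclude that $G$ has no $H$-factor, or construct a network that has a solution if and only if $G$ has an $H$-factor.*

The pattern will be a long necklace, and the states of a gate will be different rotations of it on almost the same set of beads. Planarity will rule out all unintended overlaps.

### 3.1 Colors and beads

We simulate $c$ colors by graphs called *tags*. Let $m=2c+4$. For $3\le i\le c+2$, the $i$-th tag consists of a cycle $e_0\dots e_{m-1}$, a *root* adjacent to the whole cycle, and two further vertices. These two are adjacent to each other and, respectively, to $e_0,\dots,e_i$ and to $e_i,\dots,e_{m-1},e_0$.

Tags are triangulations without separating triangles, so they are 4-connected. The root is the only vertex of degree $m$, and the second largest degree $m-i+2$ identifies the tag.

A *bead* is a prism over a fixed cycle of length at least five, with all vertices colored differently. It is 3-connected, and its faces are an outer cycle, an inner cycle, and quadrilaterals.

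**Lemma 1.** *A planar graph has at most one partition into vertex sets of tags. A colored planar graph has at most one partition into vertex sets of beads. In both cases, one can find the partition or conclude that there is none in polynomial time.*

*Proof.* Call a copy $C$ of a tag or bead *tight* if it has a facial cycle $F$ such that no vertex of $C-F$ has a neighbor outside $C$. Every nonempty partition has a tight part: draw the graph in the plane and take a part whose outer boundary encloses an inclusion-minimal disc.

We claim that a tight copy $C$ is a part of every partition. Let $C'$ be the part containing some vertex of $C-F$.

For tags, $C'$ has no vertex outside $C$, since otherwise the triangle $F$ would separate it. All tags have the same size, so $V(C')=V(C)$.

For beads, let $v$ be in both $C'$ and $C-F$. All neighbors of $v$ lie in $C$, where each color occurs once. Hence $v$ has the same neighbors in the copies $C'$ and $C$. Since $C-F$ is connected and adjacent to every vertex of $F$, we again get $V(C')=V(C)$.

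It therefore suffices to remove tight copies repeatedly. They can be found by exhaustive search. ∎

By Lemma 1, it is enough to prove Theorem 1 for colored graphs. Indeed, turn a colored pattern into an uncolored one by making every vertex the root of a private tag for its color. An input graph can then have a factor only if it has a partition into tags. That partition is unique, and each part induces exactly its tag, because triangulations are maximal planar. So the factors correspond bijectively to the colored factors of the graph induced on the roots. Conversely, every colored planar graph arises in this way by attaching tags.

Let $L=q+1$. In the *standard drawing* of a bead, we select $3(2L+1)$ consecutive vertices on the left of its outer cycle and equally many on the right. On either side we divide them, from bottom to top, into triples numbered $-L,\dots,L$. A *link $X\to Y$ in lane $\lambda$* consists of three edges that join the right triple $\lambda$ of bead $X$ to the left triple $\lambda$ of another bead $Y$, in order.

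**Lemma 2.** *The following hold in a planar graph that is partitioned into beads.*

(i) *Every bead has at most one successor and at most one predecessor in each lane.*

(ii) *No quadrilateral of a bead has both diagonals.*

(iii) *In every embedding, two linked beads are both standard or both mirrored.*

*Proof.* Two successors or two predecessors in one lane, together with the inner cycle of the bead, are three disjoint connected sets adjacent to all vertices of one triple. This is a $K_{3,3}$ minor, which proves (i).

By Whitney's theorem, both diagonals of a quadrilateral would have to lie in that face. This proves (ii).

Similarly, a link attaches to each of its beads in the face bounded by the outer cycle. Contracting the two beads gives three parallel edges, which have opposite cyclic orders at their two ends. This holds when both beads are standard, so it fails when exactly one is mirrored. ∎

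### 3.2 The pattern

**Words.** Number the ports of each black type clockwise and those of each white type counterclockwise. Every type has its own symbols, called *sites*. These are $u_k$, $v_k$, and $c_{k,1},\dots,c_{k,L}$ for each port $k$, together with *padding* sites $z_1,z_2,\dots$

If a state gives value $a$ to port $k$, then its *ear* at $k$ is

$$c_{k,1},\dots,c_{k,a}\ \text{ for a black type,}\qquad c_{k,a+1},\dots,c_{k,L}\ \text{ for a white type.}$$

Number the states of all types by $1,\dots,R$. Let $w$ be $L+1$ times the maximum number of ports, and set

$$o_\rho=4w\,2^\rho,\qquad N=16w\,2^R.$$

The *word* of a state with $m$ ports is the following sequence of length $N$:

$$u_1,\ \text{ear at }1,\ v_1,\ \dots,\ u_m,\ \text{ear at }m,\ v_m,\ z_1,\ z_2,\ \dots$$

The part before $z_1$ is the *head*. It has length at most $w$. By the sum condition in Definition 1, all heads of one type have equal length. Thus, all words of one type contain the same sites $u_k,v_k,z_i$, which we call *body sites*.

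Write the word of $\rho$ around $\mathbb Z_N$, starting at position $o_\rho$, and let $S_\rho(p)$ be its site at position $p$. The positions of its head form the *window* $W_\rho$. The windows are pairwise disjoint.

The residues $o_\rho-o_\sigma$, for ordered pairs $\rho\ne\sigma$, are distinct nonzero multiples of $4w$. This gives:

(∗) The sets $W_\tau-o_\rho$ with $\tau\neq\rho$ are pairwise disjoint. For $\tau\ne\rho$ and $p\in W_\tau$, the site $S_\rho(p)$ is a padding site.

We say that $(p,p')$ has *offset* $(\rho,\sigma)$ if $\rho\ne\sigma$ and $p-p'$ has cyclic distance less than $w$ from $o_\rho-o_\sigma$. A pair has at most one offset.

**Links.** The pattern $H$ has one bead for each position in $\mathbb Z_N$. In the window $W_\rho$, name the beads by their sites under $S_\rho$. For every port $k$ to which $\rho$ gives value $a$, add the following links.

| Type | Path in lane $0$ | Other end of the ear | Bypass |
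|---|---|---|---|
| black | $u_k\to c_{k,1}\to\dots\to c_{k,a}$ | $c_{k,a}\to v_k$ in lane $a-L$ | $u_k\to v_k$ in lane $-L$ |
| white | $c_{k,a+1}\to\dots\to c_{k,L}\to v_k$ | $u_k\to c_{k,a+1}$ in lane $a$ | $u_k\to v_k$ in lane $L$ |

Every pair $p\to p+1$ that has no link yet is *fully linked*, that is, linked in all lanes $-q,\dots,q$. Thus, every consecutive pair is linked in at least one of these lanes.

**Diagonals.** Two positions $p\ne p'$ are *compatible* if there are states $\rho\ne\sigma$ satisfying one of the following.

- (C1) $S_\rho(p)=S_\sigma(p')$. In this case $\rho$ and $\sigma$ have the same type.
- (C2) $S_\rho(p)=c_{k,i}$ and $S_\sigma(p')=c_{k',i}$ with the same index $i$, where $k$ and $k'$ are fitting ports of a black and a white type, in either order.

In both cases $(p,p')$ has offset $(\rho,\sigma)$. Hence a compatible pair determines $\rho$, $\sigma$, and which case applies.

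Choose the prism large enough to reserve a separate quadrilateral for every incompatible pair $\{p,p'\}$. Add one diagonal of that quadrilateral to bead $p$ and the other diagonal to bead $p'$.

This completes $H$. It is connected. It is also planar, since it is a ring of beads with bypasses over disjoint intervals.

### 3.3 How copies overlap

Let $G$ be a colored planar graph with its partition into beads. A *placement* is an injective map $T$ from $\mathbb Z_N$ to the beads of $G$ that yields a copy of $H$. By Lemma 1, the $H$-factors of $G$ are the exact covers of the beads by placements.

**Lemma 3.** *Let $T\ne T'$ be placements with $T(p)=T'(p')$. Then $p$ and $p'$ are distinct and compatible. If they satisfy (C1) with offset $(\rho,\sigma)$, then for all positions $r,r'$,*

$$T(r)=T'(r')\iff S_\rho(r)=S_\sigma(r').$$

*Proof.* If $p=p'$, then applying Lemma 2(i) around the ring gives $T=T'$. If $p$ and $p'$ are incompatible, then the common bead violates Lemma 2(ii).

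Now assume (C1), and regard $T$ and $T'$ as maps on the sites in the words of $\rho$ and $\sigma$. They agree on one common site. By Lemma 2(i), agreement spreads between any two sites that both placements link in the same lane and direction.

This applies to $u_k\to v_k$, to $v_k\to u_{k+1}$, and to the common part of each path in lane $0$. Each remaining pair of consecutive body sites involves a padding site and has the same place in both words. By (∗), it lies inside a window for at most one of the two placements. The other placement links it fully, so there is a common lane. Hence $T$ and $T'$ agree on all common sites.

Suppose that $T(r)=T'(r')$ in some other way. By injectivity, neither site is common to both words, so $r\in W_\rho$ and $r'\in W_\sigma$. The compatible pair $(r,r')$ then has offset $(\rho,\sigma)$. It therefore satisfies (C1) with these states, a contradiction. ∎

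In the situation of (C1), we call $T$ and $T'$ *$(\rho,\sigma)$-twins*. Twins share at least $N-w$ beads, including all beads that either of them has outside its windows. Other pairs of distinct placements share beads only at window positions of both, so they share at most $Rw$ beads. Since $N-2w>Rw$, being equal or twins is an equivalence relation.

**Lemma 4.** *Let $T,T'$ be $(\rho,\sigma)$-twins, and let $U\ne T$ be a placement with $T(p)=U(p')$. Then the offset of $(p,p')$ has first entry $\rho$.*

*Proof.* Suppose that the offset is $(\tau,\tau')$ with $\tau\ne\rho$. By (∗) and Lemma 3, every $r\in W_\tau$ satisfies

$$T(r)=T'(r-o_\rho+o_\sigma),$$

and the position on the right lies in no window.

If $U$ is not a twin of $T$, then $p\in W_\tau$. So $U$ meets $T'$ at a position of $T'$ outside the windows, which makes $U$ equal to $T'$ or a twin of it. Then $U$ is a twin of $T$, a contradiction.

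If $U$ is a twin of $T$, then some ear of $\tau$ is longer than the corresponding ear of $\tau'$, because these states differ and have equal sums. So $U$ misses $T(r)$ for some $r\in W_\tau$. But $U$ is equal to $T'$ or a twin of it, and hence contains every bead that $T'$ has outside its windows. This is again a contradiction. ∎

### 3.4 Proof of Theorem 1

*Part a).* Create a bead for each body site of each gate. For each edge, create $L$ beads that serve as the sites $c_{k,1},\dots,c_{k,L}$ of both of its ports. For every state $\rho$ of every gate, add the edges that make the map sending $p$ to the bead of $S_\rho(p)$ a placement $T_\rho$. We call these placements *intended*.

We first check planarity. Draw the body of each black gate as a clockwise ring and that of each white gate as a counterclockwise ring. Along an edge of the network, we may then picture the black ring below the white ring, with both running from left to right. Draw the lane-$0$ path from the black bead $u_k$ to the white bead $v_{k'}$ between them.

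The links into the black bead $v_k$ run below this path. They are nested, since links that start further left use lower lanes. The links out of the white bead $u_{k'}$ run above the path. They are nested, since links that end further right use higher lanes.

All other links join consecutive body beads or are bypasses over padding beads. By (∗), these bypasses span disjoint intervals. Finally, the positions mapped to any one bead are pairwise compatible, so no two diagonals cross. Thus, the graph is planar.

Next, we show that every placement $U$ is intended. Take a bead of $U$ at a position outside the windows. It has links, so it lies on some intended $T_\rho$. If $U\ne T_\rho$, then they are twins. Since $T_\rho$ also has an intended twin, Lemma 4 shows that $T_\rho$ and $U$ are $(\rho,\sigma)$-twins for some $\sigma$. Then $U$ and $T_\sigma$ agree at position $o_\sigma$, so $U=T_\sigma$.

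An exact cover therefore picks one state per gate. The $L$ beads of an edge are covered exactly once if and only if the two values on that edge are equal.

*Part b).* Find the partition into beads, and reject if there is none. If a bead lies on no placement, then reject. If a bead lies on exactly one placement, then delete the beads of that placement. Repeat until every bead lies on at least two placements.

Now every placement $T$ has a twin, because it has positions outside the windows. By Lemma 4, all offsets in which $T$ takes part have the same first entry, which we call the *state* of $T$.

Make each class of twins a gate, and let its list consist of the states of its members. By Lemma 3, these states are distinct and have one type, and together the members define an injective map from their sites to beads. Different gates meet only as in (C2). Thus, a body bead belongs to just one gate, and any other bead belongs to at most one black and one white gate.

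Join two ports by an edge if their ears share a bead. Such ports fit. Moreover, the white bead $v_{k'}$ is then the $(L+1)$-th successor of the black bead $u_k$ in lane $0$. By Lemma 2(i), no port is joined twice.

At each unused port, delete from the list all states whose ear is shorter than the longest one in the original list. No other gate could cover the beads that these states miss. As in part a), the exact covers are now precisely the solutions.

It remains to embed the network. In an embedding of $G$, keep the ring of body beads of each gate and the lane-$0$ path of each edge. By Lemma 2(iii), we may assume that all beads are standard, after reflecting components where necessary. The paths then attach on the left of every black ring, because lane $0$ is above lane $-L$. They attach on the right of every white ring, because lane $0$ is below lane $L$. Contracting the rings gives the required cyclic orders. ∎

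## 4 Networks that verify unique witnesses

We now construct the library to which Theorem 1 will be applied.

**Theorem 2.** *From a verifier $V$ one can compute a library with the following properties.*

a) *Given $x$, one can construct in polynomial time a complete network whose solutions correspond bijectively to the witnesses for $x$. A witness can be read off its solution in polynomial time.*

b) *If $V$ is unambiguous, then one can decide whether an arbitrary network has a solution in polynomial time with an oracle for* SEARCH$(V)$.

By the parsimonious form of the Cook–Levin theorem, one can compute from $x$ a formula $\varphi_x$ whose satisfying assignments correspond bijectively to the witnesses. We may assume that each clause has exactly three literals, with repetitions allowed, and that each variable occurs. Let $K$ be the total number of literals, and let $\nu(k)$ be the variable of the $k$-th literal.

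The idea is to store each variable on a large grid. This grid also checks that the formula has the form $\varphi_x$ and that the stored bit belongs to a satisfying assignment. Local rules cannot force an arbitrary network to consist of proper grids. However, each grid performs the check four times, and Euler's formula will show that not all checks can be damaged.

### 4.1 Tableaux

Our gates are squares with a north, east, south, and west side. Most of them store a bit, called their *spin*. Other bits travel along directed lines, called *strands*. A *wiring* of a square is one of the following.

- (W1) At most two strands pass from one side to another. If there are two, their bits may be required to be equal.
- (W2) One strand starts in the square and leaves it, or enters the square and ends there. Its bit must equal the spin.
- (W3) Three strands enter the square and end there. Their bits must satisfy a given clause.

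Each side is crossed by at most one strand in each direction.

Consider Wang tiles, that is, squares with labeled sides, each equipped with a wiring and a set of marked sides. A *tableau* is a tiling of a rectangle in which touching sides have equal labels and the marked sides are exactly those on the perimeter.

**Lemma 5.** *From $V$ one can compute a finite set of such tiles with the following properties.*

(i) *The bottom row of every tableau displays a pair $(x,j)$, where $j$ is a variable of $\varphi_x$. There are more than $K$ columns. One strand enters at the bottom of each column, and there are no other strands.*

(ii) *Suppose that all tiles have spin $s$ and that the entering bits are $\beta_1,\beta_2,\dots$ Then all wirings are obeyed if and only if $\varphi_x$ has a satisfying assignment $\alpha$ with*

$$\beta_k=\alpha(\nu(k))\ \text{ for }k\le K,\qquad \beta_k=s=\alpha(j)\ \text{ for }k>K.$$

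(iii) *For each $(x,j)$ and each $n$ above some polynomial in $|x|$, an $n\times n$ tableau for $(x,j)$ can be computed in time polynomial in $n$.*

*Proof.* We use a deterministic polynomial-time machine with a single one-way infinite tape. Certain of its steps are designated as *swaps*. In such a step, the head moves from a column $k$ to column $k+1$ and enters a special state. The swap will exchange the strands in these two columns. Some swaps are also designated as *tests*.

The machine rejects unless its input is a pair $(x,j)$ as in (i). It computes $\varphi_x$ and treats column $K+1$ as an additional occurrence of variable $j$. For every two of the first $K+1$ columns that belong to the same variable, it brings their strands together by swaps, applies a test to them, and undoes these exchanges. Finally, it writes the signs of the $i$-th clause on columns $3i-2,3i-1,3i$, erases the other columns, and stays in an accepting state.

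Apply the standard simulation of a machine by Wang tiles [12]. The bottom row generates an initial configuration, each middle row performs one step, the head cannot cross the perimeter, and the top row requires acceptance.

The two tiles involved in a swap see the special state on their common side. Wire them to exchange their strands, and require equal bits in the case of a test. All other tiles below the top row pass their strand straight up. In the top row, lead the three strands of each clause into its middle column, where they end by (W3). All other strands end by (W2).

The tests force the first $K+1$ bits to come from one assignment, and the top row imposes exactly the remaining conditions in (ii). Part (iii) holds because the accepting configuration persists. ∎

### 4.2 The library

A *board* of order $n\ge5$ is a grid of squares with $6n$ columns and $3n$ rows, divided into $6\times3$ *blocks* of size $n\times n$. The four blocks that do not touch the perimeter are the *core blocks*. The *address* of a square records

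- its block,
- which of its sides lie on the border of that block (its *border sides*), and
- whether it is above, on, or below the southwest–northeast diagonal of the block.

There are finitely many addresses. Sides on the perimeter of the board are *outer*, and all other sides are *inner*. The address determines which sides are outer.

The library has the following types, each in a black and a white version.

- A *cell* has an address and a wiring with at most one strand on each outer side. In a core block, it also has a tile from Lemma 5, which supplies the wiring and whose marked sides are the border sides. A state consists of a spin and bits for the strands, subject to the wiring.
- A *relay* has one passing strand, and a *crossing* has two passing strands that cross. Their bits are unrestricted. These gates have no spin, and all their sides count as outer.

Each side shows at most three bits: the spin if the side is inner, the bit traveling from black to white, and the bit traveling from white to black. If a side shows at least one bit, encode its bits in this order as a number $a\in\{1,\dots,8\}$. Give the side a *main* port with value $a$ and an *auxiliary* port with value $9-a$. This makes the sums constant. In clockwise order, the main port comes first for black types and second for white types.

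Main ports fit only main ports, and auxiliary ports fit only auxiliary ports. Two such ports fit if the strands leaving through either side are matched by strands entering through the other, and one of the following holds.

- Both sides are outer.
- Both sides are inner, they face opposite directions, and the two addresses occur next to each other in this way on some board. If the addresses are in the same core block, the tile labels must also agree.

### 4.3 Finding an intact tableau

Call a set of cells in a network *closed* if, on every inner side of each of its cells, the main port is used and leads to a cell of the set.

**Lemma 6.** *Every nonempty closed set contains cells of one core block that, with their main edges, form a tableau. Such cells can be found in polynomial time.*

*Proof.* Regard the cells as unit squares and glue their inner sides according to the main edges. Let $\Sigma$ be a connected component of the resulting surface. If we glue its squares only along non-border sides, we obtain surfaces whose components we call *pieces*. All cells of a piece have the same block in their address. Both $\Sigma$ and the pieces are orientable and have genus zero, since the gluing follows a plane graph and respects its cyclic orders.

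*Euler's formula.* Let $S$ be $\Sigma$ or a piece. Its boundary consists of the outer sides or the border sides, respectively. Horizontal neighbors agree on whether their south sides belong to the boundary, and likewise for the other directions. Thus, at a boundary vertex, either two square corners meet and the boundary runs straight, or there is a single square corner. In the latter case we speak of a *corner of $S$*.

Along a boundary circle, corners of the four kinds (southwest, southeast, northeast, northwest) follow each other cyclically. So $S$ has the same number $\kappa(S)$ of corners of each kind.

At an interior vertex, the number of square corners is $4(1+e)$ for some integer $e\ge0$. Let $\delta(S)$ be the sum of these numbers $e$, and let $b(S)$ be the number of boundary circles. In the Euler characteristic $2-b(S)$, each corner of $S$ contributes $1/4$, each other boundary vertex contributes $0$, and each interior vertex contributes $-e$. Hence

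$$\delta(S)=\kappa(S)+b(S)-2. \tag{1}$$

**Claim.** *Every piece has border sides facing all four directions.*

By (1), a piece has nonempty boundary. Suppose, for instance, that it has a south border side, and walk north from there. No cell repeats, since southern neighbors are unique and the first cell has none in the piece. So the walk reaches a north border side. It starts below or on the diagonal and ends on or above it, so it passes a diagonal cell. The other three starting directions are symmetric.

A walk from a diagonal cell in any fixed direction never meets the diagonal again within the piece. It therefore cannot return to its start and must end at a border side. This proves the claim.

*Counting corners.* Let $d=\kappa(\Sigma)$. Cells with a southeast corner address in one block are matched by their east edges to cells with a southwest corner address in the next block. The same holds vertically. Hence, for each of the 18 blocks, the values $\kappa(P)$ of its pieces $P$ add up to $d$.

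At most $d$ boundary circles of $\Sigma$ have corners. A circle without corners stays in one block, because moving in a fixed direction never leads back to an earlier block. So it is also a boundary circle of a single piece. Let $f(P)$ count the circles of this sort in $P$. Then

$$b(\Sigma)\le d+\sum_P f(P).$$

Interior vertices of pieces are distinct interior vertices of $\Sigma$, so $\sum_P\delta(P)\le\delta(\Sigma)$. With (1), this gives

$$\sum_P g(P)\le 2d-2,\qquad\text{where }\ g(P)=\kappa(P)+b(P)-f(P)-2. \tag{2}$$

Every term $g(P)$ is nonnegative. If $\kappa(P)\ge1$, then $P$ has a circle with corners, so $b(P)-f(P)\ge1$. If $\kappa(P)=0$, then the claim gives four boundary circles facing different directions. A block has outer sides in at most two directions, so $b(P)-f(P)\ge2$.

A piece in a core block has $f(P)=0$. Unless $\kappa(P)=b(P)=1$, it therefore satisfies $g(P)\ge\kappa(P)/2$. If this inequality held for all core pieces, the four core blocks would contribute at least $2d$ to the sum in (2), which is impossible. Thus, some core piece $P$ has $\kappa(P)=b(P)=1$, and so $\delta(P)=0$.

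*Recognizing the rectangle.* Exactly four square corners meet at every interior vertex of $P$. Hence a north step and an east step commute whenever both are possible in $P$. Start with the row that runs from the southwest corner to the east border. Its northern neighbors form another complete row, and so on up to the north border.

These cells are distinct, since their coordinates can be recovered by walking west and south. They are closed under taking neighbors in $P$, so they exhaust $P$. Thus, $P$ is a rectangle, and the fit relation makes it a tableau. We find it by inspecting all pieces. ∎

### 4.4 Proof of Theorem 2

*Part a).* Let $\varphi_x$ have $h$ variables. Choose a polynomially bounded $n\ge\max(5,hK)$ that is large enough for Lemma 5(iii). For each variable $j$, take a board of order $n$, colored like a checkerboard, and fill each of its four core blocks with a tableau for $(x,j)$.

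The strand entering a column $k\le K$ of a core block comes straight up from the bottom of the board. We call its entrance to the board a *request* for variable $\nu(k)$. In the columns $k>K$, the strand starts by (W2) directly below the core block.

There are $4hK\le6n$ requests in total. For each request for variable $j$, start a strand by (W2) in a separate cell of the top row of board $j$. Route it outside the boards to the request, with polynomially many crossing points overall. Put a crossing gate at each such point, and insert a relay wherever two black or two white gates would otherwise be adjacent. Draw every connection as a main edge with a parallel auxiliary edge. The result is a complete network.

In a solution, the spin is constant on each board, and these spins determine all other bits. By Lemma 5(ii), a choice of spins extends to a solution if and only if it satisfies $\varphi_x$.

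*Part b).* We apply the following two rules for as long as possible, giving priority to the first. We reject if a list becomes empty.

**Rule 1.** Delete a state if its value on some edge does not occur at the other end of that edge in any listed state.

Call a cell *undecided* if both spins occur in its list. When Rule 1 does not apply, the undecided cells form a closed set. Indeed, the main port on an inner side of such a cell takes different values, so it is used. The neighbor supports both spins, so it is undecided as well.

**Rule 2.** If there are undecided cells, find a tableau among them by Lemma 6, read its pair $(x,j)$, and query the oracle on $x$. Reject if there is no witness. Otherwise, compute the unique satisfying assignment $\alpha$ of $\varphi_x$, and delete from the cells of the tableau all states whose spin differs from $\alpha(j)$.

Rule 2 is correct by Lemma 5(ii), since every solution gives all cells of the tableau the same spin. Each application of a rule deletes a state, so after polynomial time neither rule applies. Then every spin is fixed.

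Say that a strand is *free* at a gate if its bit is not constant on the list of that gate. We claim that no strand is free at the gate where it ends. Otherwise, follow it backwards along main edges. A port carrying a free strand is used, and by Rule 1 the strand is also free at the previous gate. It cannot start there, since a starting strand carries the fixed spin. So the backward walk continues forever. However, each strand segment has at most one successor and the first segment of the walk has none, so no segment can repeat. This contradicts finiteness.

Thus, only passing strands are free, and each gate has at most two of them. Every list is now a constraint on at most two Boolean variables. Every edge, whether main or auxiliary, imposes equalities between bits. The remaining problem is an instance of 2-SAT. ∎

## 5 Consequences for the planar dichotomy

We can now state the main result.

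**Theorem 3.** *From a verifier $V$ one can compute a connected planar graph $H_V$ such that*

a) *the language of $V$ is polynomial-time many-one reducible to* PERFECT PLANAR $H_V$-MATCHING*, and*

b) *if $V$ is unambiguous, then* PERFECT PLANAR $H_V$-MATCHING *and* SEARCH$(V)$ *are polynomial-time Turing equivalent.*

*Proof.* Apply Theorem 1 to the library from Theorem 2. The two parts a) turn $x$ into a planar graph whose $H_V$-factors correspond to the witnesses for $x$. This gives the many-one reduction.

To find a witness with a matching oracle, go through the edges of this graph and delete each edge whose removal preserves the existence of a factor. What remains is a disjoint union of copies of $H_V$, from which we read the witness.

The two parts b) give the reduction in the other direction. ∎

**Corollary 1.** *There is a connected planar graph $H$ for which* PERFECT PLANAR $H$-MATCHING *is polynomial-time Turing equivalent to integer factorization. This problem is not NP-complete unless* NP = coNP.

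*Proof.* The sorted list of prime factors is a unique witness that can be verified in polynomial time [1]. Apply Theorem 3. The matching problem lies in NP ∩ coNP, since the answers to factorization queries can be guessed and checked. ∎

The next corollary needs only P ≠ UP, which follows from the hardness of factorization.

**Corollary 2.** *If* P ≠ UP*, then there are connected planar graphs $H_1,H_2,\dots$ whose matching problems are neither in* P *nor NP-hard, and form a strictly descending chain under polynomial-time Turing reductions.*

*Proof.* We follow Ladner [10]. Let $V$ be an unambiguous verifier for a language $A\notin\mathrm P$. We define a nondecreasing function $F$ and let $V'$ be the verifier that accepts $(x,y)$ if $V$ does and $F(|x|)$ is even. Consider the following requirements.

- Requirement $2i$: The $i$-th clocked polynomial-time machine does not decide the language of $V'$.
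- Requirement $2i+1$: The $i$-th clocked polynomial-time oracle machine does not decide $A$ with oracle SEARCH$(V')$.

Set $F(0)=0$. To compute $F(n+1)$, run $n$ steps of an exhaustive search for an input that confirms requirement $F(n)$. This uses only the values $F(0),\dots,F(n)$. Set $F(n+1)=F(n)+1$ if the search succeeds, and $F(n+1)=F(n)$ otherwise. Then $V'$ runs in polynomial time and is unambiguous.

If $F$ were eventually constant, then the corresponding requirement would fail. For an even constant, the language of $V'$ would be in P and would differ from $A$ only finitely. For an odd constant, $A$ would reduce to a search problem with finitely many positive instances. Both cases contradict $A\notin\mathrm P$, so all requirements hold.

By Theorem 3, the matching problem for $H_{V'}$ is not in P, and $A$ does not reduce to it. Hence it is not NP-hard. It reduces to the matching problem for $H_V$, but not conversely. Repeating the construction with $V'$ in place of $V$ gives the chain. ∎

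Finally, even among patterns that do fall on one of the two sides, we cannot tell which side applies.

**Corollary 3.** *From a Turing machine $M$ one can compute a connected planar graph $H$ such that* PERFECT PLANAR $H$-MATCHING *is NP-complete if $M$ halts on the empty input, and is in* P *otherwise. Thus, unless* P = NP*, both tractability and NP-completeness are undecidable properties of $H$.*

*Proof.* Let $V$ accept $(x,y)$ if $M$ halts within $|x|$ steps and $y$ is a satisfying assignment of the Boolean formula $x$.

If $M$ halts, then the language of $V$ differs from SAT only finitely, and Theorem 3 a) gives NP-completeness. Otherwise no input has a witness. Then $V$ is unambiguous and SEARCH$(V)$ is trivial, so Theorem 3 b) gives a polynomial-time algorithm. ∎

## 6 Conclusion

The dichotomy of Kirkpatrick and Hell has no planar counterpart unless P = UP, and the tractable patterns have no computable description unless P = NP. The partial classification of Berman et al. can therefore be completed only within restricted classes of patterns.

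Several questions remain. Our patterns are enormous and have cut vertices, so an effective dichotomy might still hold for 3-connected patterns or for subgraphs of the square grid. Our use of diagonals relies on copies not being induced, which leaves the induced variant open. Finally, the algorithm in Section 4 needs unique witnesses in order to fix a spin. We do not know whether P ≠ NP alone implies the existence of a pattern of intermediate complexity.
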